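# Sharp Threshold and Parity Law for Signal Transmission by Vibrational Resonance in Chua's Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of a Chua's circuit driven at frequencies $\omega$ and $\Omega=m\omega$, and of the transmission of its output along an infinite chain of unidirectionally coupled Chua's circuits. Under slow driving the single circuit acts as a relay, which determines its resonance curve. For the chain we find an explicit critical coupling resistance, above which every input is damped. Below it, a slow pulse train with half-wave symmetry passes through all the circuits and becomes, up to an exponentially small error, a rectangular wave whose shape depends only on the period. A train with unequal pulses is extinguished after $N$ circuits, with $\ln N\sim\kappa w$, where $w$ is the shorter pulse width and $\kappa$ solves a characteristic equation. Consequently, in the resonance window, transmission is undamped for odd $m$ and has a finite, exponentially long range for even $m$.

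## 1. Introduction

The response of a bistable system to a weak slow signal can be increased by adding a fast signal of suitable amplitude. This effect is called vibrational resonance [Landa & McClintock, 2000]; see Yang et al. [2024] for a review. Its usual theory is an approximate separation of fast and slow motions. Switching thresholds have also been used to explain it in overdamped bistable systems [Chizhevsky, 2008; Chizhevsky & Giacomelli, 2008].

Jothimurugan et al. [2013] measured the effect in Chua's circuit. In a PSpice simulation of 75 one-way coupled circuits with $\Omega/\omega=10$, they saw the response saturate along the chain and become rectangular, and they saw transmission fail at large coupling resistance. They gave no theory, pointing to the difficulty of separating the motions in a piecewise linear system. Later studies of Chua models are numerical [Abirami et al., 2014; Usama et al., 2021].

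Transmission by vibrational resonance was found earlier in overdamped bistable chains [Yao & Zhan, 2010]. Rajamani & Rajasekar [2014] derived an approximate threshold for monostable Duffing chains, and Pérez-Muñuzuri et al. [1992] studied front failure in arrays of Chua's circuits. Fernandez & Mintchev [2016] proved wave generation in a forced chain of phase oscillators. Closest to our lifetime result are the kinematic models of exponentially long transients in one-way coupled bistable elements [Horikawa & Kitajima, 2009; Horikawa, 2012], and the theory of slow motion in the Allen–Cahn equation [Carr & Pego, 1989]. To our knowledge, neither undamped transmission nor its failure has been proved for a chain of Chua's circuits.

Our goal is to decide when transmission is undamped in the full third-order circuit equations. Section 2 treats the driven circuit. Section 3 contains the main results: the critical resistance, the limiting wave and gain, the lifetime of an unbalanced signal, and the dependence on the parity of $\Omega/\omega$. The key observation is that, throughout the range of coupling resistances simulated by Jothimurugan et al., a linear change of variables makes the chain order preserving. We then adapt the comparison method of Fife & McLeod [1977] and the squeezing method of Chen [1997], with the circuit number in the role of time.

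## 2. Single Chua's circuit

Let $x=v_1$, $y=v_2$, $z=Ri_L$, and measure time in units of $RC_2$. With a voltage $u(t)$ and a resistance $\rho R$ in series with the inductor, the state equations are

$$
\dot x=\alpha\,(y-x-\varphi(x)),\qquad \dot y=x-y+z,\qquad \dot z=\beta\,(u-y-\rho z), \tag{1}
$$

where $\alpha=C_2/C_1$ and $\beta=R^2C_2/L$. The function $\varphi$ is $R$ times the diode current. It is odd and continuous, with slopes $a$, $b$, $c$ on $[0,B_0]$, $[B_0,B]$, $[B,\infty)$, and $a<-1<b<0<c$. For constant $u$ the equilibria are given by

$$h(x):=x+(1+\rho)\varphi(x)=u .$$

A *steady state* is a solution bounded on all of $\mathbb R$. Every bounded forward solution approaches the set of steady states. With $j=\sqrt{-1}$ and $T=2\pi/\omega$, the response amplitude is

$$Q=\limsup_{t\to\infty}\frac{2}{ft}\Big|\int_0^t x(t')e^{-j\omega t'}dt'\Big| .$$

We call a signal *antiperiodic* if $u(t+T/2)=-u(t)$.

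**Uniqueness principle.** Let $u$ be $T$-periodic. Suppose each period contains a bounded number of intervals, on each of which all steady states lie in one common segment of $\varphi$ with a Hurwitz system matrix. The difference of two steady states decays exponentially on these intervals, and grows at most at a fixed exponential rate elsewhere. If the intervals fill all but a sufficiently small fraction of the period and $T$ is large, the difference contracts in each period. Being bounded on $\mathbb R$, it vanishes. The steady state is then unique and $T$-periodic, and it is antiperiodic if $u$ is.

For the driven circuit take $\rho=\rho_0\ge0$ and

$$u=F(\omega t),\qquad F(\vartheta)=f\sin\vartheta+g\sin m\vartheta ,$$

with an integer $m\ge2$. We assume

$$1+(1+\rho_0)b>0,\qquad \alpha<(1+\beta\rho_0)(2\sqrt\beta+\beta\rho_0-1). \tag{A}$$

For both parameter sets of Jothimurugan et al., (A) holds if the winding and source resistances total between 20 and 230 ohms. It fails for a lossless branch.

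Put $\theta_0=-h(B_0)>0$ and assume $0<f<\theta_0$. For $u\ge-\theta_0$ let $\psi(u)\ge B_0$ be the largest root of $h(x)=u$. Let $\chi(\vartheta)=\pm1$ be the periodic relay that switches to $+1$ when $F$ exceeds $\theta_0$ and to $-1$ when $F$ falls below $-\theta_0$. Set $x_*=\chi\,\psi(\chi F)$.

We call $g$ *regular* if $\pm\theta_0$ are not critical values of $F$. This excludes only the finitely many critical values of $(\theta_0-f\sin\vartheta)/\sin m\vartheta$.

**Theorem 1.** *Assume (A). Let $g$ be regular, $\max F>\theta_0$ and $\delta>0$. For small $\omega$ the steady state is unique and is bounded uniformly in $\omega$. It satisfies $|x(t)-x_*(\omega t)|<\delta$ whenever $\omega t$ is at distance at least $\delta$ from the switchings of $\chi$. Hence*

$$\lim_{\omega\to0}Q=\frac1{\pi f}\Big|\int_0^{2\pi}x_*(\vartheta)e^{-j\vartheta}d\vartheta\Big|. \tag{2}$$

*If $\max F<\theta_0$, there are steady states obeying (2) with $\chi\equiv1$ and with $\chi\equiv-1$.*

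*Proof.* Write $\rho=\rho_0$, $\gamma=\beta\rho$ and

$$\zeta=\Big(y-\frac{u+\rho x}{1+\rho},\ z-\frac{u-x}{1+\rho}\Big),\qquad \Psi'(x)=\frac{h(x)-u}{1+\rho}.$$

For constant $u$, Eq. (1) becomes $\dot x=\alpha(\zeta_1-\Psi'(x))$ and $\dot\zeta=A_0\zeta-b_0\dot x$. Here $A_0=\begin{pmatrix}-1&1\\-\beta&-\gamma\end{pmatrix}$ is Hurwitz and $b_0=(\rho,-1)/(1+\rho)$.

The transfer function from $\dot x$ to $\zeta_1$ is $(K(s)-K(0))/s$, where $K(s)=(s+\gamma)/[(s+1)(s+\gamma)+\beta]$. At $s=j\nu$, with $d=\beta-\gamma^2-\nu^2$, its real part is

$$\frac{d}{d^2+(\gamma^2-1)d+\beta(1+\gamma)^2}\le\frac1{(1+\gamma)(2\sqrt\beta+\gamma-1)}<\frac1\alpha .$$

By the strict Kalman–Yakubovich–Popov lemma [Rantzer, 1996], this frequency inequality gives a symmetric matrix $\Pi$ and an $\varepsilon>0$ such that

$$2\zeta^{\mathsf T}\Pi(A_0\zeta-b_0v)+\zeta_1v-v^2/\alpha\le-\varepsilon(|\zeta|^2+v^2)\quad\text{for all }\zeta,v .$$

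Taking $v=0$ shows that $\Pi>0$. Taking $v=\dot x$ shows that $V=\Psi(x)+\zeta^{\mathsf T}\Pi\zeta$ satisfies

$$\dot V\le-\varepsilon'\big(|\zeta|^2+(h(x)-u)^2\big). \tag{3}$$

In particular, every segment on which $h'>0$ has a Hurwitz matrix. The varying input adds $O(\omega)(1+|x|+|\zeta|)$ to $\dot V$. Both $V$ and the dissipation in (3) grow quadratically, so all steady states lie in a compact set independent of small $\omega$.

Normalize $V$ to vanish at $x=\psi(u)$, $\zeta=0$, and fix $\delta'>0$. Both $V$ and the dissipation are comparable to $|\zeta|^2+(x-\psi(u))^2$ in two cases:

- on the whole compact set, if $u\ge\theta_0+\delta'$;
- in a fixed neighborhood of the equilibrium, if $u\ge-\theta_0+\delta'$.

In both cases $\dot V\le-\varepsilon''V+O(\omega)$. Thus $V$ falls to $O(\omega)$ within time $O(\ln(1/\omega))$ after $F$ exceeds $\theta_0+\delta'$, and it stays $O(\omega)$ while $F\ge-\theta_0+\delta'$. The lower branch is symmetric. Since $g$ is regular, letting $\delta'\to0$ gives the approximation and (2).

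Finally, $x_*$ meets a break point at only finitely many phases, so the uniqueness principle applies. If $\max F<\theta_0$, the local estimate holds at all times on each branch, which gives the last assertion. ∎

The proof also covers the three-segment characteristic ($B=\infty$) written in the state equations of Jothimurugan et al. In that case $x_*=k_0F+X_0\chi$, with $k_0=1/(1+(1+\rho_0)b)$ and $X_0=B_0+k_0\theta_0$.

Now let $m\to\infty$ in (2), so that $v=f\sin\vartheta$ is frozen during each fast period. For $\theta_0-f<g<\theta_0$, the relay tends to $\operatorname{sign}\sin(\vartheta-\vartheta_0)$, where $\vartheta_0=\arcsin((\theta_0-g)/f)$. For $g>\theta_0$, its mean over a fast period is odd in $v$ and equals

$$\bar\chi(v)=\frac1\pi\int_{\theta_0-v}^{\theta_0+v}\frac{dv'}{\sqrt{g^2-v'^2}}\quad(0\le v<g-\theta_0),\qquad \bar\chi(v)=1\quad(v>g-\theta_0).$$

The limiting resonance curve is therefore

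$$Q=\begin{cases}k_0,& g<\theta_0-f,\\[2pt] \big|k_0+\frac{4X_0}{\pi f}e^{-j\vartheta_0}\big|,&\theta_0-f<g\le\theta_0,\\[2pt] k_0+\frac{4X_0}{\pi f}\int_0^{\pi/2}\bar\chi(f\sin\vartheta)\sin\vartheta\,d\vartheta,& g>\theta_0 .\end{cases}$$

The second expression increases strictly with $g$ and the third decreases strictly. The unique maximum is $Q_{\max}=k_0+4X_0/(\pi f)$, attained at $g_{\rm VR}=\theta_0$.

This is a limit law and not a fit to the hardware experiment. There $\theta_0\approx0.75$ V, whereas the reported $g_{\rm VR}$ is $1.3$ V.

## 3. System of $n$-coupled Chua's circuits

Let $x_0$ be the signal fed into the chain, for instance the output of the circuit of Section 2. Circuit $i\ge1$ obeys (1) with $u=x_{i-1}$ and $\rho=R_C/R$, where $R_C$ is the coupling resistance. Its response amplitude is $Q_i$. No circuit affects its predecessors, so we may take $n=\infty$. We assume

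$$\beta\rho\ge1+2\sqrt\beta,\qquad 1+(1+\rho)b<0. \tag{B}$$

Define

$$D=-\varphi(B),\qquad X=B+\frac Dc,\qquad \theta=(1+\rho)D-B,\qquad q=\frac1{1+(1+\rho)c}.$$

Then $\varphi(X)=0$. The function $h$ decreases on $[-B,B]$ and increases elsewhere, and $\theta=h(-B)>0$. Moreover $\theta<X$ exactly when

$$R_C<R_C^*:=R\Big(\frac{2B}D+\frac1c-1\Big). \tag{4}$$

**Order structure.** By (B), $(s+1)(s+\beta\rho)+\beta=(s+\lambda)(s+\mu)$ with real $\lambda,\mu>1$. Put $S(x)=cx-\varphi(x)$. This function is odd and nondecreasing, and it equals $cX$ for $x\ge B$. In the variables $\xi=(x,\,y,\,z+(\lambda-1)y)$, Eq. (1) reads

$$\dot\xi=A\xi+\alpha S(x)e_1+\beta u\,e_3,\qquad A=\begin{pmatrix}-\alpha(1+c)&\alpha&0\\1&-\lambda&1\\\lambda-1&0&-\mu\end{pmatrix}. \tag{5}$$

This system is cooperative: ordered inputs and ordered initial states give solutions that are ordered componentwise [Smith, 1995].

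The matrix $A$ is irreducible and maps $(1,1,\lambda-1)$ to $(-\alpha c,0,-\beta)$, so it is Hurwitz. Let $-\lambda_1$ be its Perron eigenvalue. The causal kernels $G(t)=\beta(e^{At})_{13}$ and $H(t)=\alpha(e^{At})_{11}$ are positive for $t>0$, and are asymptotic to positive multiples of $e^{-\lambda_1t}$. Steady states correspond to the bounded solutions of

$$x=G*u+H*S(x). \tag{6}$$

Here $\int G=q$ and $c\int H=1-q$, and the Laplace transform of $G$ is

$$\hat G(s)=\frac{\alpha\beta}{(s+\alpha+\alpha c)(s+\lambda)(s+\mu)-\alpha(s+\beta\rho)} .$$

For constant $u\ge-\theta$, the upper equilibrium is $E(u)=-A^{-1}(\alpha cXe_1+\beta ue_3)$. All its components increase strictly with $u$, and the first one is $X+q(u-X)\ge B$.

**Theorem 2 (blocking).** *Assume (B) and $R_C>R_C^*$. Let $x_0$ be any continuous signal with $|x_0|\le M$, where $M\ge X$. Let each circuit start in one of the rest states $\pm E(u)$, $0\le u\le X$. If $q^{i-1}(M-X)\le\theta-X$, then circuit $i$ never leaves its outer segment, and*

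$$Q_i=|\hat G(j\omega)|\,Q_{i-1}\le q\,Q_{i-1}.$$

*Proof.* Comparison with the equilibria gives $|x_i|\le X+q^i(M-X)$ by induction. Under the stated condition $|x_{i-1}|\le\theta$, so $\xi_i$ stays above $E(-\theta)$ or below $-E(-\theta)$. Then $S(x_i)$ is constant, and circuit $i$ is a stable linear filter with transfer function $\hat G$. ∎

From now on $R_C<R_C^*$. Fix $M\ge X$ and $\eta>0$. A continuous $T$-periodic signal $u$ with $|u|\le M$ is a *pulse train* with edges $p<r<p+T$ and edge width $l$ if

$$u\ge\theta+\eta\ \text{ on }[p+l,\,r-l],\qquad u\le-\theta-\eta\ \text{ on }[r+l,\,p+T-l].$$

No other restriction is placed on its shape or its high-frequency content.

Lemma 3 below gives an increasing front $U$ from $-X$ to $X$ and a delay $\tau>0$ such that $x_i(t)=U(t-i\tau)$ solves the chain. The characteristic equation

$$e^{s\tau}\hat G(s)=1 \tag{7}$$

has exactly two roots in $(-\lambda_1,\infty)$, written $-\kappa_+<0<\kappa_-$. Indeed, its left side is strictly convex, equals $q<1$ at zero, and diverges at both ends. Put $\kappa=\min(\kappa_+,\kappa_-)$ and

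$$W(t)=-X+\sum_{k\in\mathbb Z}\big[U(t-kT)-U(t-kT-T/2)\big].$$

**Theorem 3 (transmission).** *Assume (B) and $R_C<R_C^*$.*

*(i) There are $c_0,T_0>0$ with the following property. Let $x_0$ be an antiperiodic pulse train with $r=p+T/2$, $T\ge T_0$ and $l\le c_0T$. Then the infinite chain has a unique steady state, and for all sufficiently large $i$ there is $p_i$ such that*

$$\sup_t|x_i(t)-W(t-p_i)|\le e^{-\kappa T/6}.$$

*For these $i$,*

$$fQ_i=\frac2\pi\Big|\int U'(t)e^{-j\omega t}dt\Big|+O(e^{-\kappa T/6})=\frac{4X}\pi+O(\omega^2).$$

*(ii) Consider pulse trains $x_0$ with $T\to\infty$ and $l/T\to0$. Suppose the shorter width $w=\min(r-p,\,T-r+p)$ satisfies $w/T\to\varpi\in(0,\tfrac12)$. For any steady state, let $N$ be the least index such that no $x_i$ with $i\ge N$ changes sign. Then $N$ is finite for large $T$, and*

$$\frac{\ln N}{w}\longrightarrow\kappa .$$

*Beyond an index $e^{(\kappa+o(1))w}$, one has $Q_{i+1}=|\hat G(j\omega)|\,Q_i$.*

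Together, Theorems 2 and 3(i) show that $R_C^*$ is the sharp threshold for undamped transmission. For the biharmonic drive they lead to the following law.

**Corollary (parity law).** *Let $x_0$ be the output of the circuit of Theorem 1, with $g$ regular and in the resonance window $g<\theta_0<\max F$. Assume (B) and $\theta<\min(X,\psi(\theta_0))$. Then, as $\omega\to0$, conclusion (i) holds if $m$ is odd and conclusion (ii) holds if $m$ is even. In the even case, $\varpi$ is the smaller of the two fractions of a period that the relay $\chi$ spends in its two states.*

For the simulated chain of Jothimurugan et al., $R=2.15$ kΩ, $\alpha=10$ and $\beta=25.7$. With their diode data, (B) holds for $R_C\ge0.94$ kΩ, which contains their whole range of 1 to 2.5 kΩ. We obtain $X=10.52$ V and $R_C^*=2.33$ kΩ.

With 20 ohms in series with the first inductor, the corollary applies up to $R_C\approx2.13$ kΩ. Their observed cutoff of 2.165 kΩ lies between these two resistances. The resonance window opens at $g\approx\theta_0-f=0.63$ V, compared with their 0.68 V. Their frequency ratio, 10, belongs to the even case.

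We now prove Theorem 3 and the corollary. Because (5) is odd, each statement below has a mirror image, which we use freely. Constants do not depend on $T$ or $i$.

**Lemma 1 (setting and holding).** *Let $\xi$ be a steady state for an input with $|u|\le M$, and let $u_0\ge-\theta$.*

*(a) $-E(M)\le\xi\le E(M)$.*

*(b) If $\xi(t_0)\ge E(u_0)$ and $u\ge u_0$ on $[t_0,t_1]$, then $\xi\ge E(u_0)$ on $[t_0,t_1]$.*

*(c) If $u_1>\max(\theta,u_0)$ and $u\ge u_1$ on $[t_0,t_1]$, then $\xi\ge E(u_0)$ on $[t_0+t_*,t_1]$, where $t_*=t_*(M,u_0,u_1)$.*

*Proof.* Part (a) follows from variation of constants and $|S|\le cX$. Part (b) is the comparison principle.

For (c), start a solution at $-E(M)$ with constant input $u_1$. Its initial velocity is nonnegative, so it is nondecreasing. It is bounded, so it converges to the only equilibrium, $E(u_1)$. It therefore exceeds $E(u_0)$ after a finite time, and $\xi$ lies above it. ∎

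**Lemma 2 (comparison of steady states).** *Let $\bar u$ be a pulse train with $T$ large and $l/T$ small. It has a unique steady state. If $u\le\bar u$, and a bounded continuous $\bar x$ satisfies $\bar x\ge G*\bar u+H*S(\bar x)$, then every steady state $x$ for the input $u$ satisfies $x\le\bar x$.*

*Proof.* By Lemma 1(c), all steady states for $\bar u$ lie in a common outer segment, except during a time $4l+2t_*$ per period. The uniqueness principle applies.

Now iterate the order-preserving map $v\mapsto G*\bar u+H*S(v)$. The iterates of $x$ increase and the iterates of $\bar x$ decrease. Both sequences converge to the unique steady state. ∎

**Lemma 3 (the front).** *There are $\tau>0$ and a nondecreasing Lipschitz function $U$, with $U(\pm\infty)=\pm X$, such that $U(t-\tau)$ is a steady state for the input $U(t)$.*

*Proof.* The solution of (5) that starts at the origin with constant input $\theta$ is nondecreasing and converges to $E(\theta)$. Choose $u_1$ with $\theta<u_1<X+q(\theta-X)$, and let $t_1$ be the time at which its first component reaches $u_1$. Let $C$ bound $|\dot x|$ on the box between $-E(X)$ and $E(X)$.

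Let $\mathcal K$ be the set of nondecreasing $C$-Lipschitz functions $u:\mathbb R\to[-X,X]$ with $u(0)=0$ and $u(t_1)\ge u_1$. It is nonempty and convex, and it is compact for locally uniform convergence.

For $u\in\mathcal K$ take the smallest steady state, obtained by iterating (6) from $G*u-(1-q)X$. For $t\le0$ this initial function is below $-B$, so the iteration leaves it unchanged there. Hence the steady state $\xi$ depends continuously on $u$. The construction preserves order and commutes with time shifts, so $\xi$ is nondecreasing in $t$.

By Lemma 1(c), $x$ has a first zero $\tau(u)\in[B/C,\ t_1+t_*]$. The mirror image of Lemma 1(b) gives $u(\tau)>\theta$. Hence $\dot x(\tau)\ge(G*u')(\tau)>0$, and $\tau(u)$ is continuous in $u$.

At time $\tau$, the inequalities $\dot x\ge0$ and $\dot y\ge0$ in (5) give $\xi(\tau)\ge0$. Comparison with the solution from the origin yields $x(\tau+t_1)\ge u_1$. Thus $u\mapsto x(\cdot+\tau(u))$ maps $\mathcal K$ continuously into itself.

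The Schauder–Tychonoff theorem gives a fixed point $U$. Its limits solve $h(x)=x$, that is, $\varphi(x)=0$. They are nonzero and of opposite signs, so they are $\pm X$. ∎

Write $S_U=S\circ U$, and for $\sigma>0$ define

$$U_\sigma(t)=\sum_{n\ge0}(G^{*n}*H*S_U)(t+n\sigma).$$

The series and its first derivatives in $t$ and $\sigma$ converge geometrically. We have $U_\sigma(\pm\infty)=\pm X$ and

$$U_\sigma(t)=(G*U_\sigma)(t+\sigma)+(H*S_U)(t). \tag{8}$$

Iterating (6) for the front gives $U_\tau=U$. The derivative $S_U'$ is nonnegative, nonzero and compactly supported. Therefore $U_\sigma'>0$ and $\partial_\sigma U_\sigma>0$ everywhere, and both are continuous in $(\sigma,t)$.

**Lemma 4 (tails).** *$U'(t)e^{\kappa_\pm|t|}$ has a positive finite limit as $t\to\pm\infty$. For every $\varepsilon>0$, all $\sigma$ sufficiently close to $\tau$ and all large $d$,*

$$e^{-(\kappa_\pm+\varepsilon)d}\le X\mp U_\sigma(\pm d)\le e^{-(\kappa_\pm-\varepsilon)d}.$$

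*Proof.* We use the key renewal theorem on the line [Feller, 1971, Sec. XI.9]. If $J$ is a probability density with finite mean $\bar t>0$, and $Z$ is continuous and decays exponentially at both ends, then $\sum_n(J^{*n}*Z)(t)\to\bar t^{\,-1}\int Z$ as $t\to\infty$.

Let $-\kappa_+(\sigma)$ and $\kappa_-(\sigma)$ be the roots of (7) with $\sigma$ in place of $\tau$. They are simple, and so they are continuous in $\sigma$. Take

$$J(t)=e^{\kappa_+(\sigma)t}G(t+\sigma),\qquad Z(t)=e^{\kappa_+(\sigma)t}(H*S_U')(t).$$

By (7), $J$ is a probability density. Its mean is minus the derivative of the left side of (7) at the negative root, and is positive. The function $Z$ vanishes for large negative $t$, and decays for large positive $t$ because $\kappa_+(\sigma)<\lambda_1$.

The renewal sum is $e^{\kappa_+(\sigma)t}U_\sigma'(t)$, which therefore has a positive finite limit. The positive root treats $t\to-\infty$ in the same way, after reversing time. Integration gives the tails for each fixed $\sigma$. Monotonicity of $U_\sigma$ in $\sigma$ makes the bounds uniform near $\tau$. ∎

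For $\sigma,\sigma'$ near $\tau$ define the periodic profiles

$$P[p,r](t)=-X+\sum_k\big[U_\sigma(t-p-kT)-U_{\sigma'}(t-r-kT)\big],$$

$$Y[p,r](t)=-cX+\sum_k\big[S_U(t-p-kT)-S_U(t-r-kT)\big].$$

Both increase when the pulse $[p,r]$ is widened. By (8),

$$G*P[p,r]+H*Y[p+\sigma,\,r+\sigma']=P[p+\sigma,\,r+\sigma']. \tag{9}$$

Let $I$ be the compact interval $\{|U|\le B\}$, enlarged by one unit at each end.

**Lemma 5 (one circuit).** *There are $C_1,\varepsilon_0,w_0>0$ with the following property. Let $\sigma,\sigma'$ be near $\tau$, let $r-p\ge w_0$ and $T-r+p\ge w_0$, and let $0\le\varepsilon,e\le\varepsilon_0$. Put*

$$p'=p+\sigma-C_1(\varepsilon+e),\qquad r'=r+\sigma'+C_1(\varepsilon+e),$$

*and suppose that for $t\in I$*

$$P[p',r'](p'+t)\le U(t)+e,\qquad P[p',r'](r'+t)\le-U(t)+e. \tag{10}$$

*If $\Delta:=P[p,r]+\varepsilon-u\ge0$, then every steady state $x$ for the input $u$ satisfies*

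$$P[p',r']+q\varepsilon-x\ \ge\ G*\Delta\ \ge\ 0 .$$

*Proof.* Put $\delta=C_1(\varepsilon+e)$, $\bar u=P[p,r]+\varepsilon$ and $\bar x=G*\bar u+H*Y[p',r']$. By (9),

$$\bar x=P[p',r']+q\varepsilon-G*\big(P[p-\delta,r+\delta]-P[p,r]\big).$$

The last convolution is nonnegative. Since $G*U_\sigma'$ and $G*U_{\sigma'}'$ are positive and continuous, it is at least $c_1\delta$ on the windows $p'+I$ and $r'+I$ when $\delta\le1$, for some $c_1>0$. Choose $C_1=1/c_1$ and $\varepsilon_0\le1/(2C_1)$.

We claim that $S(\bar x)\le Y[p',r']$. There are three regions in each period.

- On the two windows, (10) gives $\bar x(p'+t)\le U(t)$ and $\bar x(r'+t)\le-U(t)$, as required.
- Between the windows, on the upper plateau, $Y=cX=\max S$.
- On the lower plateau, $P[p',r']\le-B-\varepsilon_0$ if $\varepsilon_0$ is small and $w_0$ is large. There $S(\bar x)=-cX=Y$.

Take also $3\varepsilon_0<X-\max(\theta,B)$. Then $\bar u$ is a pulse train with bounded edge width, and Lemma 2 gives $x\le\bar x$. Hence $S(x)\le Y[p',r']$, and (6) gives $x\le\bar x-G*\Delta$. ∎

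Write $C_2=C_1/(1-q)$. Then $C_2\varepsilon$ is the total displacement of an edge caused by the successive errors $\varepsilon,q\varepsilon,q^2\varepsilon,\dots$.

**Entry into the comparison class.** By Lemma 1, one circuit replaces the bound $M$ by $X+q(M-X)$. It replaces a plateau level $u_1>\theta$ by any level below $X+q(u_1-X)$, and it adds a constant to $l$. So after a fixed number $i_0$ of circuits, the plateaus are within $\varepsilon_0/2$ of $\pm X$, and

$$x_{i_0}\le P[p-l',\,r+l']+\varepsilon_0,\qquad l'=l+O(1). \tag{11}$$

The analogous bound holds for $-x_{i_0}$. By Lemma 2, the first $i_0$ steady states are unique.

*Proof of Theorem 3(i).* Take $\sigma=\sigma'=\tau$, so that $-P[p,r]=P[r,p+T]$. An antiperiodic signal $x_i$ satisfies

$$x_i\le P[p-d,\ p+T/2+d]+\varepsilon \tag{12}$$

if and only if $x_i\ge P[p+d,\ p+T/2-d]-\varepsilon$. We consider such bounds with $d\ge0$ and $0\le\varepsilon\le\varepsilon_0$, and measure them by

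$$\Lambda=d+C_2\varepsilon .$$

By (11), initially $\Lambda\le2c_0T$. We take $c_0$ small, and will show that $\Lambda$ never exceeds $2c_0T+1$. The two-sided bound then makes each $x_i$ a pulse train to which Lemma 2 applies. By induction, each steady state is unique and antiperiodic.

Both widths exceed $T/4$, so by Lemma 4, (10) holds with $e=e_T:=e^{-\kappa T/5}$. Lemma 5 replaces $(p,d,\varepsilon)$ by

$$\big(p+\tau,\ d+C_1(\varepsilon+e_T),\ q\varepsilon\big).$$

Thus $\Lambda$ grows by only $C_1e_T$ per circuit. We now show that a block of circuits gains more than this loss.

Take $p=0$, and let $\Delta\ge0$ be the difference between the two sides of (12). By antiperiodicity, for $|t|\le1$,

$$\Delta(t)+\Delta(t+T/2)\ge U(t+d)-U(t-d)+2\varepsilon\ge c_2\min(\Lambda,1).$$

So $\Delta$ has integral at least $c_2\min(\Lambda,1)$ over $[-1,1]$ or over $T/2+[-1,1]$. We treat the first case. In the second, the falling edge takes the place of the rising one.

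By Lemma 4, delaying the rising edge of $P$ by $\delta\le1$ lowers $P$ by at most $C\delta$ everywhere. It lowers $P$ by at most $\delta/(4C_2)$ at distances greater than a fixed $\ell$ from that edge, modulo $T$.

Apply Lemma 5 through $n=\lceil2(\Lambda+\ell+3)/\tau\rceil$ circuits. This gives a bound with parameters $(n\tau,d_n,q^n\varepsilon)$, where

$$(1-q)\Lambda\le d_n\le\Lambda+1,$$

and its defect is at least $G^{*n}*\Delta$.

For $|t-n\tau|\le n\tau/2$ we have $G^{*n}(t)\ge c_3^n$. To see this, restrict the convolution integral to partial sums within $\tau/8$ of $kt/n$, $0<k<n$. All increments then lie in $[\tau/4,7\tau/4]$, where $G$ has a positive minimum.

It follows that, within distance $\ell$ of the new rising edge, the defect is at least $c_3^nc_2\min(\Lambda,1)$. For a large constant $C_3$ we may therefore delay that edge by

$$\delta=e^{-C_3(1+\Lambda)}\min(\Lambda,1),$$

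at the cost of adding $\delta/(4C_2)$ to the additive error. The result is again of the form (12), with parameters

$$\big(n\tau+\delta/2,\ \ d_n-\delta/2,\ \ q^n\varepsilon+\delta/(4C_2)\big).$$

These are admissible when $C_3$ is large. Over the block, therefore,

$$\Lambda_{\rm new}\le\Lambda-\tfrac14e^{-C_3(1+\Lambda)}\min(\Lambda,1)+C_4(1+\Lambda)e_T. \tag{13}$$

The last term also bounds the increase inside the block.

Choose $c_0$ so that $2c_0C_3<\kappa/10$. For large $T$, (13) gives $\Lambda_{\rm new}\le\Lambda-e_T$ whenever $C_5e_T\le\Lambda\le2c_0T$, for a suitable constant $C_5$. This closes the induction and shows that $\Lambda=O(e_T)$ at all sufficiently distant circuits. Both bounding profiles are then within $O(e_T)$ of a translate of $W$.

Finally, $W'=\sum_k(-1)^kU'(\cdot-kT/2)$. Integration by parts shows that the fundamental of $W$ has amplitude $\frac2\pi\big|\int U'e^{-j\omega t}dt\big|$. This equals $4X/\pi+O(\omega^2)$, because $U'$ is positive, has integral $2X$ and decays exponentially. ∎

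*Proof of Theorem 3(ii).* By symmetry let $w=r-p$. Fix $\varepsilon'>0$ so small that

$$(\kappa+\varepsilon')\varpi<(\kappa-\varepsilon')(1-\varpi).$$

*Survival.* Take $\sigma=\sigma'=\tau$ and $e=e^{-(\kappa-\varepsilon')w}$. By Lemma 4, (10) holds when both widths are at least $w-o(T)$. Iterate Lemma 5 from (11), for $x_i$ and for $-x_i$.

After $n\le1/e$ circuits, each bounding edge differs from its translate by $n\tau$ by at most $C_2\varepsilon_0+C_1ne=O(1)$. The signal therefore still has both plateaus, and $N\ge e^{(\kappa-\varepsilon')w}$.

*Extinction.* Consider profiles $P=P[p_1,r_1]$ of width $w_1=w+o(T)$. Separating the nearest neighboring edge from all the others, Lemma 4 gives, for $t\in I$,

$$\begin{aligned}P(p_1+t)-U(t)&=[U_\sigma(t)-U(t)]-[X+U_{\sigma'}(t-w_1)]+O\big(e^{-(\kappa-\varepsilon'/2)(T-w)}\big),\\ P(r_1+t)+U(t)&=[U(t)-U_{\sigma'}(t)]-[X-U_\sigma(t+w_1)]+O\big(e^{-(\kappa-\varepsilon'/2)(T-w)}\big).\end{aligned} \tag{14}$$

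Put $\delta=e^{-(\kappa+\varepsilon')w}$ and $\delta'=e^{-(\kappa-\varepsilon')(T-w)}$. Then $\delta'=o(\delta)$, and the remainders in (14) are $o(\delta')$.

If $\kappa=\kappa_-$, choose $\sigma=\tau+\delta$ and $\sigma'=\tau+\delta'$. In the first line of (14), the first bracket is $O(\delta)$, while the second is at least $e^{-(\kappa+\varepsilon'/2)w}$, which is much larger. In the second line, the first bracket is at most $-c_4\delta'$ for some $c_4>0$, and the second bracket is positive. Both lines are therefore negative.

If $\kappa=\kappa_+$, choose $\sigma=\tau-\delta'$ and $\sigma'=\tau-\delta$, which exchanges the roles of the two lines. In either case (10) holds with $e=0$, and $\sigma-\sigma'\ge\delta/2$.

Iterate Lemma 5 from (11) in two ways. In the first, widen the pulse after each step by delaying its falling edge by $\sigma-\sigma'$. In the second, advance its rising edge by the same amount. The widths remain $w+o(T)$ in both iterations. With $l''=l'+C_2\varepsilon_0$, we obtain for all $n$

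$$x_{i_0+n}(t)\le\min_{\tilde\sigma\in\{\sigma,\sigma'\}}P[p-l'',\,r+l''](t-n\tilde\sigma)+\varepsilon_0 .$$

Take $n=\lfloor T/(2(\sigma-\sigma'))\rfloor\le T/\delta$. The two profiles are then displaced from each other by $T/2+o(1)$. Since $\varpi<1/2$, their positive pulses are disjoint and are separated by gaps proportional to $T$. Hence

$$x_{i_0+n}\le-X+2\varepsilon_0<-\max(\theta,B)\quad\text{at all times.}$$

By the mirror image of Lemma 1(c), every later circuit obeys the same bound. Each of them is thus a linear filter with transfer function $\hat G$, and $N\le i_0+Te^{(\kappa+\varepsilon')w}$. Letting $\varepsilon'\to0$ completes the proof. ∎

*Proof of the corollary.* Since $g<\theta_0$, the drive can reach $\theta_0$ only for $\vartheta\in(0,\pi)$, and $-\theta_0$ only for $\vartheta\in(\pi,2\pi)$. It reaches both, because $F$ is odd. The relay therefore switches exactly twice per period, at phases $\vartheta_1\in(0,\pi)$ and $\vartheta_2\in(\pi,2\pi)$.

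If $m$ is odd, $F$ is antiperiodic. Then $\vartheta_2=\vartheta_1+\pi$, and $x_0$ is antiperiodic by uniqueness.

If $m$ is even, the equality $\vartheta_2=\vartheta_1+\pi$ would give

$$0=F(\vartheta_1)+F(\vartheta_2)=2g\sin m\vartheta_1 .$$

Then $f\sin\vartheta_1=\theta_0$, contradicting $f<\theta_0$. Thus $0<\varpi<1/2$.

It remains to produce a pulse train. By Theorem 1 and $\psi(\theta_0)>\theta$, there is $\eta>0$ such that, for any small $\delta$ and all small $\omega$:

- $x_0\ge\theta+\eta$ for $\omega t\in[\vartheta_1+\delta,\vartheta_1+2\delta]$;
- $x_0\ge0$ for $\omega t\in[\vartheta_1+\delta,\vartheta_2-\delta]$.

The mirror statements hold after $\vartheta_2$. Apply Lemma 1(c) on the short interval and Lemma 1(b) on the long one. The next output exceeds $X+q(\theta-X)>\theta$ on the short interval and $(1-q)X$ on the long one, each shortened by a bounded time.

Repeating this raises the level on the long interval to $(1-q^k)X$ at circuit $k$, until it exceeds $\theta$. This takes a fixed number of circuits. The output is then a pulse train with $l\le\delta T+O(1)$, and $\delta$ is arbitrary.

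The uniqueness principle applies to each intermediate circuit, so antiperiodicity is preserved for odd $m$. Theorem 3 now applies. ∎

## 4. Conclusion

We have proved that a slowly driven Chua's circuit exhibits vibrational resonance through relay switching, and we have determined the fate of its output in an infinite one-way chain. The resistance (4) is the sharp threshold for undamped transmission. Below it, a slow antiperiodic pulse train is restored to a rectangular wave with $Q\simeq4X/(\pi f)$, whatever its high-frequency content. This accounts for the saturation and the low-pass action reported by Jothimurugan et al. [2013].

The theory also gives a distinction that a chain of 75 circuits would not be expected to reveal. In the slow-driving resonance window, transmission continues through the whole chain when $\Omega/\omega$ is odd. When the ratio is even, the shorter pulse disappears after $e^{(\kappa+o(1))w}$ circuits.

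Theorem 2 holds at every frequency, and none of the results requires weak coupling or a limit of the component values. Theorems 1 and 3 and the corollary do require a sufficiently long period. We have not estimated $T_0$, so we do not claim that the particular frequencies of the original simulation lie in the proved range. The lossless driven circuit outside (A), the borderline case $R_C=R_C^*$ and bidirectional coupling are not treated here.

## References

Abirami, K., Rajasekar, S. & Sanjuán, M. A. F. [2014] "Vibrational and ghost-vibrational resonances in a modified Chua's circuit model equation," arXiv:1406.6836.

Carr, J. & Pego, R. L. [1989] "Metastable patterns in solutions of $u_t=\varepsilon^2u_{xx}-f(u)$," *Commun. Pure Appl. Math.* **42**, 523–576.

Chen, X. [1997] "Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations," *Adv. Diff. Eqs.* **2**, 125–160.

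Chizhevsky, V. N. [2008] "Analytical study of vibrational resonance in an overdamped bistable oscillator," *Int. J. Bifur. Chaos* **18**, 1767–1774.

Chizhevsky, V. N. & Giacomelli, G. [2008] "Vibrational resonance and the detection of aperiodic binary signals," *Phys. Rev. E* **77**, 051126.

Feller, W. [1971] *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York).

Fernandez, B. & Mintchev, S. M. [2016] "Wave generation in unidirectional chains of idealized neural oscillators," *J. Math. Neurosci.* **6**, 5; arXiv:1412.0812.

Fife, P. C. & McLeod, J. B. [1977] "The approach of solutions of nonlinear diffusion equations to travelling front solutions," *Arch. Rational Mech. Anal.* **65**, 335–361.

Horikawa, Y. [2012] "Exponential dispersion relation and its effects on unstable propagating pulses in unidirectionally coupled symmetric bistable elements," *Commun. Nonlinear Sci. Numer. Simulat.* **17**.

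Horikawa, Y. & Kitajima, H. [2009] "Duration of transient oscillations in ring networks of unidirectionally coupled neurons," *Physica D* **238**, 216–225.

Jothimurugan, R., Thamilmaran, K., Rajasekar, S. & Sanjuán, M. A. F. [2013] "Experimental evidence for vibrational resonance and enhanced signal transmission in Chua's circuit," arXiv:1308.2463.

Landa, P. S. & McClintock, P. V. E. [2000] "Vibrational resonance," *J. Phys. A* **33**, L433–L438.

Pérez-Muñuzuri, V., Pérez-Villar, V. & Chua, L. O. [1992] "Traveling wave front and its failure in a one-dimensional array of Chua's circuits," Memorandum UCB/ERL M92/39, University of California, Berkeley.

Rajamani, S. & Rajasekar, S. [2014] "Signal amplification by unidirectional coupling of oscillators," arXiv:1404.5397.

Rantzer, A. [1996] "On the Kalman–Yakubovich–Popov lemma," *Syst. Control Lett.* **28**, 7–10.

Smith, H. L. [1995] *Monotone Dynamical Systems* (American Mathematical Society, Providence).

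Usama, B. I., Morfu, S. & Marquié, P. [2021] "Vibrational resonance and ghost-vibrational resonance occurrence in Chua's circuit models with specific nonlinearities," *Chaos Solit. Fract.* **153**, 111515.

Yang, J., Rajasekar, S. & Sanjuán, M. A. F. [2024] "Vibrational resonance: A review," arXiv:2403.06997.

Yao, C. & Zhan, M. [2010] "Signal transmission by vibrational resonance in one-way coupled bistable systems," *Phys. Rev. E* **81**, 061129.
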